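\documentclass[twoside]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\Q}{\mathscr{Q}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\partial}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\End}{\mathrm{End}}

\newtheorem{lema}{Lemma}[section]
\newtheorem{cor}[lema]{Corollary}
\newtheorem{teo}[lema]{Theorem}
\newtheorem{prop}[lema]{Proposition}
\theoremstyle{definition}
\newtheorem{say}[lema]{}
\newtheorem{remark}[lema]{Remark}
\newtheorem{defi}[lema]{Definition}
\newtheorem{exe}[lema]{Example}

\begin{document}

\title[Foliations determined by their singular schemes]
{On the codimension one foliations that are determined by their singular schemes}
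\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all codimension one holomorphic foliations on $\PP^3$ that share their singular scheme with another foliation, or with another distribution. Nothing is assumed about the singularities or the tangent sheaf. The main step is the vanishing of $H^1(\PP^3,\F(-1))$, which holds for every codimension one foliation $\F$, with exactly one exception up to projective equivalence. We also show that a codimension one foliation on $\PP^n$, $n\geq 3$, is determined by its singular scheme as soon as this scheme has an isolated point.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the following question:
\begin{center}
{\it Which codimension one foliations can be recovered from their singular schemes?}
\end{center}
It asks for the fibers of the map from a space of foliations to the Hilbert scheme. On $\PP^2$ the answer is due to Campillo and Olivares \cite{CO1}: a foliation is determined by its singular scheme unless it has degree $1$. We give the complete answer on $\PP^3$.

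We identify a foliation with its tangent sheaf $\F\subset T_{\PP^n}$. A matrix $M$ defines a linear vector field $Mx$ on $\CC^{n+1}$. If $\omega$ is a $1$-form, $\omega_M$ denotes the $1$-form such that $\omega_M(y)=\omega(My)$ for every constant vector field $y$. Finally, $\F_0$ denotes the foliation of degree $2$ on $\PP^3$ with first integral
$$
\frac{x_0^2x_2+x_1^2x_3}{(x_0+x_1)^3}.
$$

\begin{teo}\label{thm:P3}
Let $\F$ be a codimension one foliation on $\PP^3$, defined by a homogeneous $1$-form $\omega$. There is a codimension one foliation $\F'\neq\F$ with $\Sing(\F')=\Sing(\F)$ if and only if one of the following holds.
\begin{enumerate}
\item $\F$ is the linear pull-back of a foliation of degree $1$ on $\PP^2$.
\item $\F$ is not a linear pull-back, and there is a non-scalar $M\in \mathrm{GL}_4(\CC)$ such that $Mx$ is tangent to $\F$ and the flow of $M^{-1}x$ preserves $\F$.
\item $\F$ is projectively equivalent to $\F_0$.
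\end{enumerate}
In case {\rm(2)}, the foliations $\F'$ are exactly those defined by the forms $\omega_M$, with $M$ as stated. If the minimal polynomial of $M$ has degree $2$, then in suitable coordinates $\F$ is the pull-back of a foliation under one of the maps
$$
\big((x_0:x_1),(x_2:x_3)\big)\in\PP^1\times\PP^1,\qquad (x_0:x_1:x_0x_3-x_1x_2)\in\PP(1,1,2),
$$
and every such pull-back satisfies {\rm(2)} unless it is a linear pull-back. If the minimal polynomial has degree at least $3$, then $\F$ is defined by a closed rational $1$-form.
\end{teo}

In particular, up to projective equivalence, $\F_0$ is the only foliation that is tangent to no global vector field and yet is not determined by its singular scheme.

Let us recall what was known. G\'omez-Mont and Kempf \cite{GK}, and then Campillo and Olivares \cite{CO2}, treated foliations by curves with finite singular scheme. Giraldo and Pan-Collantes \cite{GP} studied codimension one foliations on $\PP^3$ whose tangent sheaf is a sum of line bundles. They settled the linear pull-backs and the case $\F\cong\OO(a)\oplus\OO(b)$ with $a,b\leq-1$. Araujo and Corr\^ea \cite{AC} proved uniqueness for sufficiently negative locally free distributions of any rank with singular scheme of the expected dimension. Codimension one distributions with finite singular scheme were treated in \cite{AC} and by Corr\^ea, Jardim and Muniz \cite{CJM}. For $n\geq3$ these are never integrable \cite{J}.

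All of these results rest on a known resolution of the ideal of the singular scheme. None is available for an arbitrary foliation, whose singular scheme may be non-reduced and may have isolated and embedded points. The difficulty is that the coefficients of $\omega$ need not generate a saturated ideal, an issue raised in \cite[Section 3]{GP}. We show that integrability forces saturation in the one degree that matters.

\begin{teo}\label{thm:vanishing}
Let $\F$ be a codimension one foliation of degree $d$ on $\PP^3$, not projectively equivalent to $\F_0$. Then $H^1(\PP^3,\F(-1))=0$. Equivalently, every form of degree $d+1$ vanishing on $\Sing(\F)$ is a linear combination of the coefficients of $\omega$. On the other hand, $h^1(\PP^3,\F_0(-1))=1$.
\end{teo}

This also answers the question when $\F'$ is allowed to be non-integrable.

\begin{cor}\label{cor:dist}
Let $\F$ be a codimension one foliation on $\PP^3$. Another codimension one distribution has the same singular scheme if and only if $\F$ is as in {\rm(1)} or {\rm(3)} above, or $\F$ is not a linear pull-back and $H^0(\PP^3,\F)\neq0$.
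\end{cor}

Both alternatives in case (2) occur in arbitrarily large degree.

\begin{exe}
Let $G$ and $H$ be general forms of bidegrees $(a,b+2)$ and $(a+2,b)$ in $(x_0,x_1)$ and $(x_2,x_3)$. The foliations defined by
$$
G\,(x_0dx_1-x_1dx_0)+sH\,(x_2dx_3-x_3dx_2),\qquad s\in\CC^*,
$$
are pulled back from $\PP^1\times\PP^1$, and all have the same singular scheme.

Now let $M=\mathrm{diag}(a_0,\dots,a_3)$, with distinct nonzero rational $a_i$. Choose linearly independent $k\in\mathbb{Z}^4$ and $\lambda\in\CC^4$ with
$\sum k_i=\sum k_ia_i=\sum k_i/a_i=0$ and $\sum\lambda_i=\sum\lambda_ia_i=0$.
If $r$ is a rational function of large degree, then the foliation defined by
$\sum_i\big(\lambda_i+k_i\,r(x_0^{k_0}\cdots x_3^{k_3})\big)dx_i/x_i$ satisfies (2).
\end{exe}

In arbitrary dimension, our method gives a criterion that can be checked at a single point.

\begin{teo}\label{thm:Pn}
Let $\F$ be a codimension one foliation on $\PP^n$, $n\geq3$, whose singular scheme has at least one isolated point. Then $H^1(\PP^n,\F(-1))=0$, and $\F$ is the only codimension one foliation with singular scheme $\Sing(\F)$. It is the only such distribution if and only if $H^0(\PP^n,\F)=0$.
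\end{teo}

For instance, consider a logarithmic foliation with poles on smooth hypersurfaces in general position. By \cite[Theorem 3]{CSV}, it has isolated singular points unless its polar divisor consists of at most $n+1$ hyperplanes. So the counterexamples in \cite[Example 1.3]{AC} are the only ones of this kind. Theorem~\ref{thm:Pn} also applies to a general hyperplane section of any codimension one foliation on $\PP^{n+1}$ with dominant Gauss map. We do not classify the exceptions without isolated singular points when $n\geq4$.

The proofs use the fact that $d\omega$ has rank $2$, and so attaches a line in the dual projective space to a general point. An additional form of degree $d+1$ vanishing on $\Sing(\F)$ lifts these lines to a larger projective space, where they still sweep out a variety $\Sigma$ of dimension at most $n$. An isolated singular point forces $\Sigma$ to be linear. When $n=3$, we study $\Sigma$ by means of the Severi--Segre theorem on threefolds with many lines.

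In Section~\ref{sec:foliations} we review distributions and foliations, and reduce the problem to a vanishing statement. In Section~\ref{sec:lines} we introduce the variety $\Sigma$. Section~\ref{sec:vanishing} contains the proof of Theorem~\ref{thm:vanishing}. The other results are deduced in Section~\ref{sec:recovering}.

\medskip

\noindent{\bf Notation.}
We work over $\CC$ and assume $n\geq 3$. We write $V=\CC^{n+1}$, and $\PP^n=\PP(V)$ is the space of lines in $V$. The radial vector field is $R$, and $\p_y$ is the derivative along $y\in V$. Sheaves on $\PP^n$ are identified with their pull-backs to $V\setminus\{0\}$ when convenient. A form or vector field is \emph{primitive} if its coefficients have no common factor. The fiber of a sheaf $\Q$ at $x$ is $\Q(x)$.

\section{Distributions, foliations and the kernel of $d\omega$}\label{sec:foliations}

\begin{defi}
A \emph{codimension one distribution of degree $d$} on $\PP^n$ is the kernel $\F\subset T_{\PP^n}$ of a primitive form $\omega=\sum A_idx_i$, where the $A_i$ are homogeneous of degree $d+1$ and $\omega(R)=0$. Its \emph{singular scheme} $Z=\Sing(\F)$ is defined by the $A_i$. It is a \emph{foliation} if $\omega\wedge d\omega=0$. From now on all distributions and foliations have codimension one.
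\end{defi}

Set $W=H^0\big(\PP^n,\Omega^1_{\PP^n}(d+2)\otimes\I_Z\big)$. For a fixed degree, the next lemma is contained in \cite[Theorem A]{CJM}.

\begin{lema}\label{lem:degree}
The distributions with singular scheme $Z$ all have degree $d$, and they form a nonempty open subset of $\PP(W)$.
\end{lema}

\begin{proof}
Suppose that two of them have degrees $d<d'$. On a resolution of the blow-up of $Z$, write $\I_Z\cdot\OO=\OO(-E)$ and let $H$ be the hyperplane class. Since $\I_Z(d+1)$ is globally generated, so is $L=d'H-E$. The second distribution gives a nowhere vanishing section of the pull-back of $\Omega^1_{\PP^n}(2)$ twisted by $L$. The bundle $\Omega^1_{\PP^n}(2)$ is globally generated, with $c_{n-1}=\lceil n/2\rceil H^{n-1}$. Hence
$$
0=\sum_i c_i\big(\Omega^1_{\PP^n}(2)\big)\cdot L^{n-i}\geq\lceil n/2\rceil\, d'>0,
$$
which is absurd. The second assertion holds because surjectivity of a map $T_{\PP^n}\to\I_Z(d+2)$ is an open condition.
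\end{proof}

\begin{say}[The sheaves $\K$ and $\Q$]\label{KQ}
Let $\F$ be a foliation and set $\sigma=d\omega/(d+2)$. Then $i_R\sigma=\omega$, so $\sigma$ is primitive. Moreover $\sigma\wedge\sigma=0$, so $\sigma$ has rank $2$ wherever it does not vanish. Define
$$
\K=\{y\in V\otimes\OO_{\PP^n}\ |\ i_y\sigma=0\},\qquad \Q=(V\otimes\OO_{\PP^n})/\K.
$$
The sheaf $\Q$ is torsion free of rank $2$. Since $\sigma$ is closed, $\K$ is closed under the bracket of vector fields on $V\setminus\{0\}$. This kernel appears in \cite[Section 3]{CMQ}, and the splitting below is used in \cite[Section 3]{GP}.

As $\omega(y)=\sigma(R,y)$, the form $\omega$ vanishes on $\K$. Conversely, let $y$ be a local section with $\omega(y)=0$. Contracting $\omega\wedge\sigma=0$ with $y$ gives $i_y\sigma=g\omega$, where $g$ is regular because $\omega$ is primitive. So $y-gR\in\K$, and the kernel of $\omega$ on $V\otimes\OO_{\PP^n}$ is $\K\oplus\OO_{\PP^n}(-1)R$. Therefore $\K\cong\F(-1)$, and there is an exact sequence
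\begin{equation}\label{eq:Q}
0\to\OO_{\PP^n}(-1)\to\Q\to\I_Z(d+1)\to0.
\end{equation}
We set
$$
U=H^0(\PP^n,\Q)=H^0(\PP^n,\I_Z(d+1)).
$$
The natural map $V\to U$ is $y\mapsto\omega(y)$. Its cokernel is $H^1(\PP^n,\F(-1))$.

A nonzero $y$ in its kernel is a constant section of $\K$, so $i_y\omega=0$ and $L_y\omega=0$. Thus $V\to U$ fails to be injective exactly when $\F$ is a \emph{linear pull-back}, that is, a pull-back under the projection from a point. If this happens and $n=3$, then $\K$ is the sum of $\OO y$ and a line bundle, so $H^1(\PP^3,\F(-1))=0$.
\end{say}

The first part of the next statement is the linear syzygy argument of \cite[Lemma 4.2]{GP}.

\begin{prop}\label{prop:M}
Let $\F$ be a foliation for which $V\to U$ is bijective, and set $\mathfrak g=\{M\in\End(V)\ |\ \omega(Mx)=0\}$.
\begin{enumerate}
\item The map $M\mapsto\omega_M$ is an isomorphism $\mathfrak g\to W$. In particular, $\F$ is the only distribution with singular scheme $Z$ if and only if $H^0(\PP^n,\F)=0$.
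\item Let $n=3$ and let $M\in\mathfrak g$ be invertible. Then $\omega_M$ has singular scheme $Z$, and it is integrable if and only if the flow of $M^{-1}x$ preserves $\F$.
\end{enumerate}
\end{prop}

\begin{proof}
A $1$-form with coefficients in $U$ equals $\omega_M$ for a unique $M$, and $\omega_M(R)=\omega(Mx)$. Since $\mathfrak g/\CC\cong H^0(\PP^n,\F)$, (1) follows from Lemma~\ref{lem:degree}.

In (2), the coefficients of $\omega_M$ and $\omega$ span the same space. Set $v=M^{-1}x$. Then $\omega_M(v)=\omega(R)=0$, and the flow of $v$ commutes with $M$. Hence
$$
i_vd\omega_M=L_v\omega_M=(L_v\omega)_M,\qquad i_v(\omega_M\wedge d\omega_M)=-\omega_M\wedge(L_v\omega)_M.
$$
The $3$-form $\omega_M\wedge d\omega_M$ on $\CC^4$ is annihilated by $R$. We may assume that $M$ is not scalar, and then this form vanishes if and only if it is also annihilated by $v$. By the formula above, this means that $\omega\wedge L_v\omega=0$.
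\end{proof}

\section{The variety swept out by the lines of a foliation}\label{sec:lines}

\begin{say}\label{Sigma}
Let $\F$ be a foliation, and let $U'\subset U$ be a subspace containing the image of $V$. It generates $\Q$, so $X=\mathrm{Proj}(\mathrm{Sym}\,\Q)$ is a closed subscheme of $\PP^n\times\PP(U'^*)$. Let $f:X\to\PP(U'^*)$ be the projection. The fiber of $X$ over $x\in\PP^n$ is a linear subspace
$$
\Lambda_x=\PP(\Q(x)^*)\subset\PP(U'^*).
$$
It is a line for general $x$. Let $X_0$ be the component of $X$ that dominates $\PP^n$. It has dimension $n+1$. We set $\Sigma=f(X_0)$.

Since $\Q$ is torsion free, \emph{$\Sigma$ is not contained in a hyperplane}. Since $V$ generates $\Q$, the linear projection $\pi:\PP(U'^*)\dashrightarrow\PP(V^*)$ is defined at every point of $f(X)$, and hence is finite on it. In particular,
\begin{equation}\label{eq:dim}
\dim f(X)\leq n.
\end{equation}
If $\sigma$ does not vanish at $x$, its value there gives the Pl\"ucker coordinates of the line $\pi(\Lambda_x)$.
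\end{say}

It is asked in \cite[Section 4]{CJM} whether the singular scheme of a distribution of degree $d$ can lie on a hypersurface of degree $d$. For foliations, \eqref{eq:dim} settles this.

\begin{cor}
If $\F$ is a foliation of degree $d$ on $\PP^n$, then $H^0(\PP^n,\I_Z(d))=0$.
\end{cor}

\begin{proof}
By \eqref{eq:Q}, a nonzero section lifts to $s\in H^0(\PP^n,\Q(-1))$. Take $U'=U$. Then the products $x_i\,\xi(s)$ are among the coordinates of $f(x,\xi)$. So $f$ is generically injective on $X_0$, contradicting \eqref{eq:dim}.
\end{proof}

\begin{prop}\label{prop:isolated}
Suppose that $Z$ has an isolated point $p$. Then $V\to U$ is bijective, $\sigma$ vanishes at $p$, and $\K\subset V\otimes\I_Z$ near $p$.
\end{prop}

\begin{proof}
Write $\OO=\OO_{\PP^n,p}$ and $I=\I_{Z,p}$. By the relation $\sum x_iA_i=0$, the ideal $I$ has $n$ generators, and these form a regular sequence. As $n\geq3$, we have $\mathrm{Ext}^1(I,\OO)=0$. So \eqref{eq:Q} gives $\Q_p\cong\OO\oplus I$. In particular $\Q_p$ is not free, and $\sigma$ vanishes at $p$.

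The module $\Q_p/I\Q_p$ is free of rank $n+1$ over $\OO/I$, so the surjection $V\otimes\OO/I\to\Q_p/I\Q_p$ is an isomorphism. Hence $\K_p\subset V\otimes I$, and $V\to U$ is injective.

The symmetric algebra of a complete intersection ideal is its Rees algebra. So $\mathrm{Sym}\,\Q_p$ is a domain, and the fiber of $X$ over $p$ lies in $X_0$. Taking $U'=U$, we get $\Lambda_p\subset\Sigma$. Since $\dim\Lambda_p=n$, \eqref{eq:dim} gives $\Sigma=\Lambda_p$. But $\Sigma$ spans $\PP(U^*)$, so $\dim U=n+1$.
\end{proof}

\section{The vanishing theorem on $\PP^3$}\label{sec:vanishing}

We begin with the exception.

\begin{exe}\label{ex:F0}
Set $\ell=x_0+x_1$ and $P=x_0^2x_2+x_1^2x_3$. The foliation $\F_0$ is defined by $\omega=\ell\,dP-3P\,d\ell$, whose coefficients satisfy
$$
A_2=\ell x_0^2,\qquad A_3=\ell x_1^2,\qquad A_0-A_1=2\ell(x_0x_2-x_1x_3).
$$
The cubic $\ell x_0x_1$ is not in the span of the $A_i$, but its product with each variable lies in the ideal that they generate. So $H^1(\PP^3,\F_0(-1))\neq0$. Moreover, the forms $\omega+s\ell^2(\ell\,dx_0-x_0\,d\ell)$ belong to $W$ and have first integrals $(P+s\ell^2x_0)/\ell^3$. For general $s\in\CC$ they define distinct foliations with singular scheme $\Sing(\F_0)$.
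\end{exe}

In the rest of this section, $\F$ is a foliation on $\PP^3$ with $H^1(\PP^3,\F(-1))\neq0$. By \ref{KQ}, the map $V\to U$ is injective, and in particular $d\geq1$. We fix a subspace $V\subset U'\subset U$ of dimension $5$ and use the notation of \ref{Sigma}, so that $\Sigma\subset\PP^4$. A point of $\Sigma$, a linear form on $U'$ representing it, and the restriction of this form to $V$ are all denoted by $\xi$.

Let $\PP^\circ\subset\PP^3$ be the open set where $\dim\Q(x)\leq3$. Near $x\in\PP^\circ$ there is a section $\kappa$ of $\K$ whose value at $x$ is a nonzero vector of $V$. Let $V_0\subset V$ be a complement to this vector. The saturated rank one sheaf $\K\cap(V_0\otimes\OO)$ is locally generated by a primitive section $\chi$, and
\begin{equation}\label{eq:basis}
\K=\OO\kappa\oplus\OO\chi,\qquad\Q=(V_0\otimes\OO)/\OO\chi.
\end{equation}
Up to a unit, $\sigma$ is the contraction of the volume form with $\kappa\wedge\chi$. It follows that $\Lambda_x$ is a line if and only if $\sigma$ does not vanish at $x$.

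\begin{lema}\label{lem:Y}
The variety $\Sigma$ is a hypersurface of degree $m\geq2$, and it contains $\Lambda_x$ for every $x\in\PP^\circ$. For general $\xi\in\Sigma$, the fiber $Y=f^{-1}(\xi)\subset\PP^3$ is a reduced curve contained in $\PP^\circ$, and $\I_Y=\xi(\K)$ in a neighborhood of $Y$.
\end{lema}

\begin{proof}
By \eqref{eq:basis} and Gauss's lemma, $X$ is integral over $\PP^\circ$. So $\Lambda_x\subset\Sigma$ for $x\in\PP^\circ$. For $x\notin\PP^\circ$, the space $\Lambda_x$ is a hyperplane contained in $f(X)$. By \eqref{eq:dim} only finitely many hyperplanes occur, and none contains $\Sigma$. Hence the general fiber $Y$ lies in $\PP^\circ$, and it is reduced of pure dimension $4-\dim\Sigma$.

If $\dim\Sigma\leq2$, then any two general fibers meet. Two general points of $\Sigma$ then lie in a common linear space $\Lambda_x\subset\Sigma$, so $\Sigma$ is linear. This is impossible because $\Sigma$ spans $\PP^4$. So $\Sigma$ is a hypersurface of degree at least $2$.

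The fiber of $\pi\circ f$ over $\pi(\xi)$ is defined by the ideal $\xi(\K)$. Over a neighborhood of $\xi$ the map $f$ factors through $\Sigma$, and $\pi|_\Sigma$ is \'etale at $\xi$. So $Y$ is an open and closed subscheme of that fiber.
\end{proof}

We will use the following classical result.

\begin{prop}[{Severi, Segre \cite{S}; see also \cite{R}}]\label{prop:segre}
An irreducible hypersurface in $\PP^4$ that contains a three-dimensional family of lines is a quadric or is covered by planes.
\end{prop}

Let $\sL$ be the closure in the Grassmannian of the set of those $\Lambda_x$ that are lines. It is irreducible of dimension $2$ or $3$, and its members cover $\Sigma$. Recall that if any two planes of a family meet in a line, then they all contain a common line or all lie in a $\PP^3$. The latter cannot happen for planes that cover $\Sigma$.

\begin{lema}\label{lem:planes}
Either $\Sigma$ is a smooth quadric, or it contains an irreducible one-dimensional family $\sC$ of planes such that every line of $\sL$ lies in a member of $\sC$, and a general point of $\Sigma$ lies on exactly one member of $\sC$.
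\end{lema}

\begin{proof}
Let $\xi\in\Sigma$ be general. As $\Sigma$ is not linear, its second fundamental form at $\xi$ defines a conic, which contains the directions of all lines of $\Sigma$ through $\xi$. In particular, at most two planes of $\Sigma$ pass through $\xi$. Let $\sL'\subset\sL$ be the closed set of lines that lie in some plane of $\Sigma$.

Suppose that $\dim\sL=2$. Then finitely many lines of $\sL$ pass through $\xi$. So on each component of $Y$, the form $\sigma$ is a constant $2$-form times a section of $\OO(d)$. It therefore vanishes at some $x\in Y$, and $\Lambda_x$ is a plane in $\Sigma$. Since $(x,\xi)\in X_0$, a limit of general lines of $\sL$ passes through $\xi$ and lies in $\Lambda_x$. So the lines of $\sL'$ cover $\Sigma$, and $\sL'=\sL$.

Suppose that $\dim\sL=3$. If the conic is smooth, then no plane of $\Sigma$ passes through $\xi$, and $\Sigma$ is a smooth quadric by Proposition~\ref{prop:segre}. Otherwise, the one-dimensional family of lines of $\sL$ through $\xi$ consists of plane pencils, and again $\sL'=\sL$.

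When $\sL'=\sL$, choose an irreducible component $\sC$ of the variety of planes in $\Sigma$ whose members contain all lines of $\sL$. It covers $\Sigma$, with finitely many members through $\xi$, so it is a curve. Two members through $\xi$ would lie in the tangent hyperplane, and so would meet in a line through $\xi$. Such lines would then cover $\Sigma$, so a two-dimensional family of pairs of members would meet in lines. Then all pairs would, and all members would contain one common line. That line does not pass through the general point $\xi$, a contradiction.
\end{proof}

\begin{lema}\label{lem:smooth}
The hypersurface $\Sigma$ is not a smooth quadric.
\end{lema}

\begin{proof}
Suppose that it is. We identify $\Sigma$ with the variety of Lagrangian planes in a symplectic space $E$ of dimension $4$. The center of $\pi$ lies outside $\Sigma$, so it corresponds to an orthogonal decomposition $E=E_+\oplus E_-$ into planes, and $\pi$ is induced by $\bigwedge^2E\to E_+\otimes E_-=V^*$. The lines of $\Sigma$ are the $\PP(\psi\wedge\psi^\perp)$, for $\psi=(\alpha,\beta)\in\PP(E)$. Such a line contains $\xi$ if and only if $\psi$ lies in the corresponding Lagrangian plane $E_\xi$. Computing the Pl\"ucker coordinates of its projection, we obtain in suitable coordinates
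\begin{align*}
\sigma={}&(\alpha_0dx_0+\alpha_1dx_1)\wedge(\alpha_0dx_2+\alpha_1dx_3)\\
&+(\beta_0dx_0+\beta_1dx_2)\wedge(\beta_0dx_1+\beta_1dx_3).
\end{align*}
Here $\psi=(\alpha_0,\alpha_1,\beta_0,\beta_1)$ is a primitive vector of forms representing the map $x\mapsto\Lambda_x$. No further factor appears, because both sides are primitive. So $\psi$ has degree $k=d/2\geq 1$, and it has the same zeros as $\sigma$.

As $\Sigma$ contains no plane, $\sigma$ has no zero on $Y$. Hence $\{x\ |\ \psi(x)\in E_\xi\}$ is the disjoint union of $Y$ and $\{\psi=0\}$. This set is defined by two equations in $\PP^3$, so it is connected. Thus $\psi$ has no zeros, and its entries form a regular sequence.

The equation $d\sigma=0$ is a relation among these entries with coefficients of degree $k-1$. So the coefficients vanish. With $\gamma=dx_0\wedge dx_3+dx_1\wedge dx_2$, those of $\alpha_0$ and $\alpha_1$ give
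$$
2\,d\alpha_0\wedge dx_0\wedge dx_2+d\alpha_1\wedge\gamma=0,\qquad
d\alpha_0\wedge\gamma+2\,d\alpha_1\wedge dx_1\wedge dx_3=0.
$$
Write $d\alpha_0=\sum a_idx_i$ and $d\alpha_1=\sum b_idx_i$. The first equation says that $b_1=b_3=0$, $b_0=2a_1$ and $b_2=2a_3$. The second says that $a_0=a_2=0$, $a_1=2b_0$ and $a_3=2b_2$. So $\alpha_0=\alpha_1=0$, a contradiction.
\end{proof}

\begin{say}[The pencil defined by the planes]\label{pencil}
A general $\Lambda_x$ lies in a unique member of $\sC$. This gives a dominant rational map from $\PP^3$ to $\sC$, so the normalization of $\sC$ is $\PP^1$. We denote the planes by $\Pi_\tau$, $\tau\in\PP^1$, and the map by $t=(t_0:t_1)$, where $t_0$ and $t_1$ are coprime forms of degree $k\geq1$. Let $\Gamma$ be the scheme $\{t_0=t_1=0\}$.

Write $\pi(\Pi_\tau)=q(\tau)^\perp$, where $q:\PP^1\to\PP(V)$. A general point of $\PP(V^*)$ has $m$ preimages in $\Sigma$, each on exactly one plane. So $q$ has degree $m$. Since $\pi(\Lambda_x)\subset q(t(x))^\perp$, the primitive polynomial vector field
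$$
w=q(t_0,t_1)
$$
is a section of $\K(mk)$.

Let $\xi$ be general, and let $\Pi_\tau$ be the plane through it, with $\tau\in\CC$. Then $t_1=\tau t_0$ on $Y$, and $t_0$ does not vanish on any component of $Y$. Its zeros on $Y$ form the nonempty set $Y\cap\Gamma$. Negative line bundles on the reduced curve $Y$ have no sections, so we have the following principle.
\begin{itemize}
\item[$(*)$] \emph{A form of degree $k-1$ that lies in $t_0\OO_{Y,x}$ for every $x\in Y\cap\Gamma$ vanishes on $Y$.}
\end{itemize}
\end{say}

\begin{lema}\label{lem:cone}
The planes $\Pi_\tau$ contain a common line.
\end{lema}

\begin{proof}
Suppose not. Then two general members of $\sC$ meet in a single point.

\smallskip
\emph{Step 1: $\Sigma$ is a quadric of rank $4$.} Let $x\in Y\cap\Gamma$. Every surface of the pencil $t$ passes through $x$. Taking limits of lines along these surfaces, we see that $\Lambda_x$ contains a line of every member of $\sC$. Hence $\Lambda_x$ is a plane of $\Sigma$ through $\xi$, different from $\Pi_\tau$.

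Fix two members of $\sC$ that meet in a single point $o$. They cut two lines on $\Lambda_x$, and these must meet, so $o\in\Lambda_x$. As $\xi$ is general, $\Sigma$ is a cone with vertex $o$. Its base is a nondegenerate surface in $\PP^3$ with two lines through a general point, hence a smooth quadric. So $m=2$, the family $\sC$ is one ruling of $\Sigma$, and $\Lambda_x$ is the plane of the other ruling through $\xi$. If all lines of $\sL$ pass through $o$, then either ruling may serve as $\sC$. In that case we take one for which $k$ is minimal.

\smallskip
\emph{Step 2: coordinates.} If the image of $q$ were a line, then the planes $\pi(\Pi_\tau)$ would share a line. So would the $\Pi_\tau$, because $\pi|_\Sigma$ is finite. Thus $q$ is a conic, and we may assume that $w=t_0^2\p_1+t_0t_1\p_2+t_1^2\p_3$. Set
$$
\theta_0=t_1dx_1-t_0dx_2,\qquad\theta_1=t_1dx_2-t_0dx_3.
$$
Outside $\Gamma$, the forms $dx_0,\theta_0,\theta_1$ are a basis of the annihilator of $w$. Therefore
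$$
\sigma=dx_0\wedge(z_0\theta_0+z_1\theta_1)+z_2\,\theta_0\wedge\theta_1
$$
for some polynomials $z_i$. In the dual basis, the kernel of $\sigma$ modulo $w$ is spanned by the primitive vector $\zeta=(z_2,-z_1,z_0)$.

The same basis identifies the bundle on $\PP^1$ with fibers $V/q(\tau)$ with $\OO\oplus\OO(1)^{\oplus2}$. The planes $\Pi_\tau$ give a map from $U'$ to its five-dimensional space of sections. This map is injective because $\Sigma$ spans $\PP^4$. So
$$
U'=\CC\oplus\langle t_0,t_1\rangle^{\oplus2}.
$$
The point $\xi\in\Pi_\tau$ is a linear form $(c,l_0,l_1)\mapsto\xi_0c+e_0l_0(1,\tau)+e_1l_1(1,\tau)$, and we may assume that $e_0\neq0$. The planes of the other ruling are obtained by fixing $(e_0:e_1)$. The condition that $\xi$ annihilates $\zeta$ along $Y$ reads
\begin{equation}\label{eq:onY}
e_0z_1-e_1z_0=\xi_0z_2t_0\qquad\text{on }Y.
\end{equation}

\smallskip
\emph{Step 3: $z_0$ is a unit at every $x\in Y\cap\Gamma$.} The space $U'$ generates the sheaf $\E=\OO\oplus\I_\Gamma(k)^{\oplus2}$, and $\Q$ is the quotient of $\E$ by the multiples of $\zeta$ that lie in $\E$. Indeed, this holds generically, and both are torsion free quotients of $U'\otimes\OO$. We have $\E(x)=U'$. By Step 1, the kernel of $U'\to\Q(x)$ consists of the triples $(0,e_1l,-e_0l)$ with $l\in\langle t_0,t_1\rangle$. So for each $l$ there is $g\in\OO_x$ with $gz_0\equiv-e_0l$ modulo $\m_x\I_\Gamma$. By Nakayama's lemma, $\I_{\Gamma,x}\subset z_0\OO_x$. Since $\Gamma$ has codimension $2$, it follows that $z_0$ is a unit at $x$.

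\smallskip
\emph{Step 4: contradiction.} Set $\Theta_i=dx_0\wedge d\theta_i$. These forms have coefficients of degree $k-1$. From $d\sigma=0$ we get $z_0\Theta_0+z_1\Theta_1\equiv0$ modulo $(t_0,t_1)$. By \eqref{eq:onY}, Step 3 and $(*)$, the coefficients of $e_0\Theta_0+e_1\Theta_1$ vanish on $Y$. In other words, they vanish at a general $x\in\PP^3$, for general $\xi\in\Lambda_x$.

If $z_2\neq0$, then $(e_0:e_1)$ varies along $\Lambda_x$, so $\Theta_0=\Theta_1=0$. If $z_2=0$, then the lines of $\sL$ pass through $o$, and $z_0\Theta_0+z_1\Theta_1=0$. In this case $z_0$ and $z_1$ are coprime and define the map to the other ruling. So they have degree at least $k$, and again $\Theta_0=\Theta_1=0$.

Now $\Theta_0=0$ means that $\p_3t_0=\p_3t_1=\p_1t_0+\p_2t_1=0$, and $\Theta_1=0$ means that $\p_1t_0=\p_1t_1=\p_2t_0+\p_3t_1=0$. So the coprime forms $t_0$ and $t_1$ are both multiples of $x_0^k$, which is absurd.
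\end{proof}

By Lemma~\ref{lem:cone}, we may assume that $q$ takes values in $V'=\langle\p_2,\p_3\rangle$. Then
$$
w=B\,\p_2-A\,\p_3,
$$
where $A$ and $B$ are coprime forms of degree $\mu=mk\geq2$.

\begin{lema}\label{lem:AB}
The forms $A$ and $B$ belong to $\CC[x_0,x_1]$.
\end{lema}

\begin{proof}
Let $\xi$, $\tau$ and $Y$ be as in \ref{pencil}. Set $h=t_1-\tau t_0$ and $y=q(1,\tau)\in V'$. As $\xi$ is general, $\tau$ is a simple root of the binary form $\xi(q)$. So $\xi(w)=hG$ for some form $G$, and on $Y$ we have
$$
G=c\,t_0^{m-1}\quad(c\in\CC^*),\qquad w=t_0^m\,y.
$$
We claim that $\p_yh\in t_0\OO_{Y,x}$ for every $x\in Y\cap\Gamma$. We work on the cone, with $\kappa$ and $\chi$ as in \eqref{eq:basis}.

Since $\K$ is closed under brackets, $\kappa(hG)-w(\xi(\kappa))=\xi([\kappa,w])$ lies in $\I_Y$. Restricting to $Y$ and cancelling $t_0^{m-1}$, we obtain
\begin{equation}\label{eq:bracket}
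c\,\kappa(h)=t_0\,\p_y(\xi(\kappa))\qquad\text{on }Y.
\end{equation}

By Lemma~\ref{lem:Y}, $h=\xi(v)$ for some local section $v$ of $\K$, and so $\xi(w-Gv)=0$. The functions $\xi(\kappa)$ and $\xi(\chi)$ generate $\I_Y$ and form a regular sequence. Hence $w-Gv\in\I_Y\K$. Write $w=a\kappa+b\chi$. Then $b\in(G)+\I_Y$, so $b$ is divisible by $t_0$ on $Y$, because $m\geq2$.

Since $w$ is primitive, $a$ and $b$ are coprime. Since $w$ has zero image in $V/V'$, it follows that $b$ divides the image of $\kappa$ in $V/V'$. So, modulo $t_0\OO_{Y,x}$, the field $\kappa$ takes values in $V'$. It is also annihilated by $\xi$ on $Y$, and the kernel of $\xi$ on $V'$ is $\CC y$. Thus $\kappa\equiv\lambda y$ modulo $t_0\OO_{Y,x}$, where $\lambda$ is a unit because $\kappa$ does not vanish at $x$. The claim now follows from \eqref{eq:bracket}.

By $(*)$, $\p_yh$ vanishes on $Y$. The curves $Y$ cover a dense subset of $\PP^3$, so $w(t_1/t_0)=0$. Hence $w$ has constant direction along each of its trajectories. These are therefore contained in lines, which lie in the affine planes of $V$ where $x_0$ and $x_1$ are constant.

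From $i_w\sigma=0$ we get $\sigma(\p_2,\p_3)=0$. So the restriction of $\omega$ to a general such plane is the differential of a polynomial. This polynomial is constant along $w$, and it is nonconstant because $V\to U$ is injective. Lines in different level sets do not meet, so they are parallel. Thus $A/B$ depends only on $x_0$ and $x_1$. As $A$ and $B$ are coprime, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
We must show that $\F$ is projectively equivalent to $\F_0$, and that $\dim U/V=1$.

\smallskip
\emph{Step 1: a formula for $U/V$.} Set $P=x_2A+x_3B$ and $\Phi=(x_0,x_1,P):V\to\CC^3$. Denote the last coordinate on $\CC^3$ by $z$. Over $\{(x_0,x_1)\neq0\}$, the map $\Phi$ is a bundle of affine lines whose fibers are the trajectories of $w$. The form $\sigma$ is closed and annihilated by $w$, so it descends. By Hartogs' theorem,
$$
\sigma=c_0\,dx_1\wedge dP+c_1\,dP\wedge dx_0+c_2\,dx_0\wedge dx_1,\qquad c_i\in\CC[x_0,x_1,P].
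$$
Here $c_2$ has degree $d$, while $c_0$ and $c_1$ have degree $\delta=d-\mu$. They are not both zero, because $\p_2$ is not a section of $\K$. So $\delta\geq0$.

Let $\sT=\OO^{\oplus2}\oplus\OO(\mu)$. The primitive vector $c=(c_0,c_1,c_2)$ spans a saturated subsheaf $\OO(-\delta)\subset\sT$, and $d\Phi$ identifies $\Q$ with the image of $V\otimes\OO$ in $\sT/\OO(-\delta)$. Consider the split surjection
$$
\varepsilon:\sT\to\OO(\mu),\qquad (v_0,v_1,v_z)\mapsto v_z-v_0\p_0P-v_1\p_1P.
$$
Its kernel is freely generated by $d\Phi(\p_0)$ and $d\Phi(\p_1)$. It sends $d\Phi(\p_2)$, $d\Phi(\p_3)$ and $c$ to $A$, $B$ and $\rho=c_2-c_0\p_0P-c_1\p_1P$. Taking global sections, we obtain
\begin{equation}\label{eq:sat}
U/V\cong(A,B,\rho)^{\rm sat}_\mu\big/(A,B,\rho)_\mu.
\end{equation}

\smallskip
\emph{Step 2: $\delta=0$.} Let $S=\bigoplus S_i=\CC[x_0,x_1]/(A,B)$. The scheme $\{A=B=0\}$ is finite over the line $\PP^1$ with coordinates $(x_2:x_3)$, and the direct image of its sheaf $\OO(j)$ is $\bigoplus_iS_i\otimes\OO_{\PP^1}(j-i)$. We decompose sections accordingly. On this scheme $P=0$, so $\rho=\rho_{d-1}+\rho_d$, where
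$$
\rho_{d-1}=-x_2\,DA-x_3\,DB,\qquad\rho_d\in S_d,
$$
and $D=c_0(x_0,x_1,0)\p_0+c_1(x_0,x_1,0)\p_1$.

Let $u$ represent a nonzero class in \eqref{eq:sat}, and regard it in $S[x_2,x_3]$. It is not a constant multiple of $\rho$, but locally on $\PP^1$ we have $u=g\rho$. Here $g=\sum g_i$, with $g_i$ a local section of $S_i\otimes\OO_{\PP^1}(-\delta-i)$. The component $u_i$ vanishes for $i<d-1$ and for $i>\mu$, and
$$
u_{d-1}=g_0\rho_{d-1},\qquad u_d=g_0\rho_d+g_1\rho_{d-1}.
$$
If $\rho_{d-1}=0$, then $\mu=d$ and $u=g_0\rho$ with $g_0$ constant, which we have excluded. So $\rho_{d-1}\neq0$, and the local sections $g_0$ glue to a global section of $\OO_{\PP^1}(-\delta)$. If $\delta>0$, this gives $u=0$. Hence $\delta=0$ and $g_0$ is constant. Subtracting $g_0\rho$ from $u$, we may assume that
$$
0\neq u\in S_\mu,\qquad u=g_1\rho_{\mu-1}\quad\text{locally on }\PP^1.
$$

\smallskip
\emph{Step 3: $\mu=2$.} The constant section $u$ lies in the image of the map
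$$
\rho_{\mu-1}:S_1\otimes\OO_{\PP^1}(-1)\to S_\mu\otimes\OO_{\PP^1}.
$$
The source has rank $2$ and no global sections, so the map is not injective. Its image therefore has rank $1$, and equals the subbundle $\OO_{\PP^1}u$. Thus $S_1\cdot(x_2DA+x_3DB)=\CC u$ at every point $(x_2:x_3)$.

In particular, $DA$ and $DB$ are linearly independent forms of degree $\mu-1$. Their four products with $x_0$ and $x_1$ lie in the three-dimensional space $\langle A,B,u\rangle\subset\CC[x_0,x_1]_\mu$, where we have lifted $u$. So $DA$ and $DB$ have a linear syzygy, and $\langle DA,DB\rangle=F\cdot\CC[x_0,x_1]_1$ for some form $F$ of degree $\mu-2$. It follows that $\langle A,B,u\rangle=F\cdot\CC[x_0,x_1]_2$. As $A$ and $B$ are coprime, $F$ is constant and $\mu=d=2$. Since $\dim S_2=1$, Step 2 also shows that $\dim U/V=1$.

\smallskip
\emph{Step 4: the normal form.} A base point free pencil of binary quadrics is spanned by two squares. So we may assume that $A=x_0^2$ and $B=x_1^2$. The constants $c_0$ and $c_1$ are both nonzero, because $DA$ and $DB$ are independent, and $c_2$ is a quadratic form in $x_0,x_1$. Setting $\ell=c_0x_1-c_1x_0$, we get $\sigma=d\ell\wedge d(P+C)$ for some cubic $C\in\CC[x_0,x_1]$. Since $C\in(x_0^2,x_1^2)$, we can remove it by adding linear forms in $x_0,x_1$ to $x_2$ and $x_3$. After rescaling the coordinates, $\ell=x_0+x_1$ and $\omega=i_R\sigma$ is the form of Example~\ref{ex:F0}.
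\end{proof}

\begin{remark}\label{rem:F0}
Step 1 identifies $\F_0(-1)$ with the sheaf of syzygies of $x_0^2$, $x_1^2$ and $x_0x_2-x_1x_3$. These quadrics have no linear syzygy, so $H^0(\PP^3,\F_0)=0$. They define a double line that is locally a complete intersection. So $\F_0$ is a stable vector bundle with $c_1=0$ and $c_2=1$, that is, a null correlation bundle. Foliations whose tangent sheaf is locally free and does not split were found by Muniz in the appendix to \cite{FJV}.
\end{remark}

\section{Recovering foliations from their singular schemes}\label{sec:recovering}

\begin{proof}[Proof of Theorem~\ref{thm:P3} and Corollary~\ref{cor:dist}]
The foliation $\F_0$ was treated in Example~\ref{ex:F0}. By Remark~\ref{rem:F0}, it does not satisfy (2).

For linear pull-backs the statement about foliations is in \cite[Section 4]{GP}. We include the argument, which covers distributions as well. If $d=0$, then $Z$ is a line and $\dim W=1$. If $d\geq1$, then by \ref{KQ} the space $U$ has a basis $A_0,A_1,A_2\in\CC[x_0,x_1,x_2]$, and $W$ is the space of linear syzygies of these forms. They are the $2\times2$ minors of the matrix formed by $(x_0,x_1,x_2)$ and a vector field of degree $d$. By the Hilbert--Burch theorem, their syzygies are freely generated in degrees $1$ and $d$. So $\dim W=1$ if $d\geq2$. If $d=1$, then $\dim W=2$, and all elements of $W$ come from $\PP^2$ and are integrable. We conclude by Lemma~\ref{lem:degree}.

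In all other cases, $V\to U$ is bijective by Theorem~\ref{thm:vanishing}. Corollary~\ref{cor:dist} then follows from Proposition~\ref{prop:M}(1). A foliation $\F'\neq\F$ with singular scheme $Z$ is defined by $\omega_M$, for some non-scalar $M\in\mathfrak g$. If $M$ were singular, then $\F'$ would be a linear pull-back, and \ref{KQ} applied to $\F'$ would give $\dim U\leq3$. So $M$ is invertible. Proposition~\ref{prop:M}(2) now gives the criterion (2) and the description of the foliations $\F'$.

Suppose that the minimal polynomial of $M$ has degree $2$. Then $M^{-1}\in\langle1,M\rangle$, so the condition on $M$ only says that $Mx$ is tangent to $\F$. The space $\langle1,M\rangle$ contains no matrix of rank one, because $\F$ is not a linear pull-back. So in suitable coordinates it is spanned by $R$ and one of the fields $x_0\p_0+x_1\p_1$ and $x_0\p_2+x_1\p_3$. The general orbit closures of these two fields are the general fibers of the two maps in the statement. Hence $\F$ is tangent to the field if and only if it is a pull-back under the corresponding map.

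Suppose that the minimal polynomial has degree at least $3$. It suffices to find a linear vector field $v$ that preserves $\F$ and is not tangent to it, since $\omega/\omega(v)$ is then closed. If $M^{-1}x$ is not tangent to $\F$, we take $v=M^{-1}x$. Otherwise $x$, $Mx$ and $M^{-1}x$ span the kernel of $\omega$ at a general point, so the centralizer of $M$ preserves $\F$. The centralizer of a matrix has an open orbit in $V$, so some field in its Lie algebra is not tangent to $\F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Pn}]
The vanishing and the last assertion follow from Propositions~\ref{prop:isolated} and \ref{prop:M}. Let $\F'$ be a foliation with singular scheme $Z$. It is defined by $\omega_M$, for some $M\in\mathfrak g$. By \ref{KQ}, we can write $M=c+N$, where $c\in\CC$ and $Nx$ is a section of $\K(1)$. We must show that $N=0$.

Let $p\in V$ lie over an isolated point of $Z$. Let $I\subset\m\subset\OO_{V,p}$ be the ideal of the $A_i$ and the maximal ideal. Write $Nx=\sum l_j(x)y_j$, where the $y_j$ form a basis of $N(V)$. By Proposition~\ref{prop:isolated}, the linear forms $l_j$ lie in $I$. Since $Nx$ annihilates both $\omega$ and $d\omega$, we have $L_{Nx}\omega=0$. This means that
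\begin{equation}\label{eq:lie}
\omega(Nz)=-\sum_jl_j\,\p_{y_j}\big(\omega(z)\big)\qquad\text{for every }z\in V.
\end{equation}

Let $b(y,z)$ be the value of $\p_y(\omega(z))$ at $p$. By Proposition~\ref{prop:isolated}, applied to $\F$ and to $\F'$, both $d\omega$ and $d\omega_M$ vanish at $p$. So $b(y,z)$ and $b(y,Nz)$ are symmetric in $y$ and $z$, and hence $b(y,Nz)=b(Ny,z)$. On the other hand, differentiating \eqref{eq:lie} at $p$ gives $b(y,Nz)=-b(Ny,z)$. Therefore $b(Ny,z)=0$ for all $y$ and $z$. Thus $\p_{y_j}(\omega(z))\in\m$, and \eqref{eq:lie} shows that $\omega(Nz)\in\m I$ for every $z$.

The map $V\to I/\m I$ given by $z\mapsto\omega(z)$ is surjective, and its target has dimension $n$. Its kernel contains $p$, because $\sum p_iA_i=\sum(p_i-x_i)A_i$. So the kernel is $\CC p$, and $Nx=l(x)\,p$ for some linear form $l$. Then $l\cdot\sum p_iA_i=\omega(Nx)=0$. As $V\to U$ is injective, we conclude that $l=0$.
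\end{proof}

\end{document}
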